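# ON THE CONDUCTOR OF $L$-FUNCTIONS OF DEGREE TWO WITH EULER PRODUCTS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal S_2$ be the set of functions of degree two in the Selberg class. It is proved that only countably many real numbers are conductors of functions in $\mathcal S_2$. More precisely, for Dirichlet series of degree two, Euler factors at the primes dividing $M$ confine the conductor to a countable set below $4M^2/\varphi(M)^2$, and impose no restriction above this bound. For $M=1$ the bound is Hecke's critical value $4$.

## 1. Introduction

Let $F(s)=\sum_{n\ge1}a(n)n^{-s}$, with $a(1)=1$, be a Dirichlet series which converges in some half-plane. We write $F\in\mathcal D$ if $(s-1)^mF(s)$ is entire of finite order for some integer $m\ge0$, and if
$$\Phi(s)=Q^s\prod_{j=1}^r\Gamma(\lambda_js+\mu_j)F(s)\quad\text{satisfies}\quad\Phi(s)=\omega\overline{\Phi(1-\bar s)},\tag{1.1}$$
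where $Q>0$, $|\omega|=1$, $\lambda_j>0$, $\operatorname{Re}\mu_j\ge0$, and the degree $2\sum\lambda_j$ is equal to two. The conductor of $F$ is the positive real number
$$q=4\pi^2Q^2\prod_{j=1}^r\lambda_j^{2\lambda_j}.$$

We say that $F$ splits at a prime $p$ if $a(p^jn)=a(p^j)a(n)$ whenever $p\nmid n$. The functions of degree two in the Selberg class [15] form a subset $\mathcal S_2$ of $\mathcal D$, and they split at every prime.

Conductors in the Selberg class are conjectured to be integers; see [11]. Sarnak has conjectured that the class has only countably many primitive functions up to vertical shifts, and that continuous families come only from such shifts; see [16]. Both integrality and Sarnak's countability conjecture predict that the set of conductors is countable.

Kaczorowski and Perelli proved integrality in degree one [7]. They also showed that the set of all conductors either has measure zero or contains a half-line [8]. In degree two the functional equation alone cannot give countability, because Hecke's theory [6] supplies Dirichlet series of every conductor $q\ge4$. Kaczorowski, Perelli and Radziejewski [11] excluded many algebraic values $q<4$, and showed that their method cannot exclude a transcendental value or a value $q\ge4$. The classification in [10] concerns $q=1$. The converse theorems of Conrey–Farmer [4], Farmer–Wilson [5] and Booker–Lee–Zubrilina [2] use full or partial Euler products in place of twists, but they start from an integral level.

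In this paper countability is established in degree two, for arbitrary gamma factors and without the Ramanujan hypothesis. We do not prove that the conductors are integers.

**Theorem 1.** *The functions $F\in\mathcal D$ with multiplicative coefficients, and in particular the functions in $\mathcal S_2$, have only countably many conductors. For every $C\ge1$, those among them which satisfy*
$$r,m\le C,\qquad\lambda_j\ge1/C,\qquad|\mu_j|\le C,\qquad|a(n)|\le Cn^C\tag{1.2}$$
*have only finitely many conductors in the interval $[1/C,C]$.*

Thus the conductor is constant in any connected family in $\mathcal S_2$ on which it is continuous. The next theorem determines how much of the Euler product is needed.

**Theorem 2.** *Let $M$ be a positive integer, and put $q_M=4M^2/\varphi(M)^2$. Let $\mathcal Q_M$ be the set of conductors of the functions in $\mathcal D$ which split at every prime dividing $M$. Then $\mathcal Q_M\cap(0,q_M)$ is countable, and $\mathcal Q_M$ contains every real number $q>q_M$.*

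In section 2, equation (1.1) is converted into a transformation formula for power series. In section 3, all parameters of this formula, including the conductor, are allowed to be complex. We show that the solutions with the required Euler factors form locally an analytic set of finite dimension, and that the conductor of every such solution is real. The conductor is therefore locally constant, which is Theorem 3.5. In section 4 we construct series of every conductor $q>q_M$ and deduce Theorems 1 and 2.

## 2. The transformation formula

Let $\lambda_1,\dots,\lambda_r$ be nonzero complex numbers with $\sum\lambda_j=1$ and $|\arg\lambda_j|<\pi/8$, and let $\mu\in\mathbb C^r$. Put
$$\kappa=\frac12+\sum_j\Big(\mu_j-\frac12\Big),\qquad\beta=\prod_j\lambda_j^{\lambda_j},\qquad C_0=(2\pi)^{(r-1)/2}\prod_j\lambda_j^{\mu_j-1/2}.$$
Define a meromorphic function $\rho$ by
$$\prod_{j=1}^r\Gamma(\lambda_js+\mu_j)=C_0\beta^s\Gamma(s+\kappa)\rho(s+\kappa).\tag{2.1}$$
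A comparison of this kind with a single gamma function is also the starting point of Kaczorowski–Perelli [9].

Assume that $(\lambda,\mu)$ stays in a compact set. By Stirling's formula there is a number $s_0\ge1$ such that $\rho$ and $1/\rho$ are holomorphic in $(s,\lambda,\mu)$ and satisfy
$$\rho(s)^{\pm1}=1+O(|s|^{-1})\qquad\text{for }|\arg(s-s_0)|\le3\pi/4.\tag{2.2}$$
The estimates of this section are uniform in $(\lambda,\mu)$.

Let $L$ be the boundary of the sector in (2.2), oriented upwards, and let
$$\phi_\pm(v)=\frac1{2\pi i}\int_L\big(\rho(s)^{\pm1}-1\big)e^{sv}\,ds.$$
These functions are holomorphic in $(v,\lambda,\mu)$ for $|\arg v|<\pi/4$. For $|\arg v|\le\pi/8$ we have
$$\phi_\pm(v)\ll e^{s_0\operatorname{Re}v}\int_0^\infty e^{-t|v|\sin(\pi/8)}\frac{dt}{1+t}\ll|v|^{-1/4}e^{s_0\operatorname{Re}v}.\tag{2.3}$$
Interchanging the integrations and closing $L$ to the right, we find that
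$$\int_0^\infty\phi_\pm(v)e^{-sv}\,dv=\rho(s)^{\pm1}-1\qquad\text{for }\operatorname{Re}s>s_0.\tag{2.4}$$

For $\alpha\ge0$, let $\mathcal A_\alpha$ be the space of holomorphic functions on $\operatorname{Re}z>\alpha$ which are $O(e^{-\operatorname{Re}z})$ on each half-plane $\operatorname{Re}z\ge\alpha'>\alpha$. For $u\in\mathcal A_\alpha$, put
$$(T_\pm u)(z)=u(z)+\int_0^\infty\phi_\pm(v)u(e^vz)\,dv.\tag{2.5}$$

**Lemma 2.1.** *The operators $T_+$ and $T_-$ map $\mathcal A_\alpha$ to itself and are inverse to each other. If $y>0$, then*
$$T_+(e^{-nz})=e^{-nz}+O_y\big(n^{-3/4}e^{-n\operatorname{Re}z}\big)\tag{2.6}$$
*for $n\ge1$ and $\operatorname{Re}z\ge y$.*

*Proof.* For $\sigma\ge y$ and $v\ge0$ we have $n\sigma e^v\ge n\sigma+\frac12nyv+\frac12y(e^v-1)$. Hence (2.3) gives
$$\int_0^\infty|\phi_\pm(v)|\exp(-n\sigma e^v)\,dv\ll_y e^{-n\sigma}\int_0^\infty v^{-1/4}e^{-nyv/2}\,dv\ll_y n^{-3/4}e^{-n\sigma}.$$
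This proves (2.6), and the case $n=1$ shows that $T_\pm$ preserve $\mathcal A_\alpha$. By (2.4) the Laplace transform of $\phi_++\phi_-+\phi_+*\phi_-$ is zero. So this function vanishes, and Fubini's theorem gives $T_+T_-=T_-T_+=1$. ∎

**Lemma 2.2.** *Let $u\in\mathcal A_\alpha$ and $f=T_+u$.*

(a) *If $f$ continues analytically to an open sector with vertex $0$ contained in the right half-plane, then so does $u$.*

(b) *Let $\alpha=0$ and $0<\vartheta<\pi/4$. If $f$ continues analytically to the sector $0<\arg z<\pi/2+\vartheta$, then so does $u$. The same holds for the complex conjugate sector.*

*Proof.* We have $u=T_-f$. In case (a), the integral (2.5) for $T_-f$ converges locally uniformly in the whole sector, and gives the continuation.

In case (b), suppose first that $0<\arg z<\pi/2$. By Cauchy's theorem and (2.3), we may replace the path in (2.5) by the segment from $0$ to $3-i\pi/4$, followed by the horizontal ray to the right. This path lies in $|\arg v|\le\pi/8$.

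Now let $0<\arg z<\pi/2+\vartheta$. Along the new path we have $-\pi/4<\arg(e^vz)<\pi/2+\vartheta$, so that $f(e^vz)$ is defined. On the horizontal ray, $\arg(e^vz)=\arg z-\pi/4$ lies in $(-\pi/2,\pi/2)$, so that $f(e^vz)$ decays faster than any exponential in $v$. The new integral therefore converges locally uniformly in the larger sector. For the conjugate sector we use the conjugate path. ∎

For a sequence $c$ we write
$$u_c(z)=\sum_{n\ge1}c(n)e^{-nz}.$$
Given a second vector $\mu^*\in\mathbb C^r$, we denote by $\kappa^*,\rho^*,T_+^*$ the objects attached to $(\lambda,\mu^*)$. For two sequences $c,c^*$ we put
$$f=T_+u_c,\qquad f^*=T_+^*u_{c^*},\qquad k=1+\kappa+\kappa^*.$$

**Lemma 2.3.** *Let $F\in\mathcal D$ have conductor $q$. Put $\mu^*=\bar\mu$, $c(n)=a(n)n^\kappa$, $c^*(n)=\overline{c(n)}$ and $h=4\pi^2/q$. Then there are constants $\eta,\eta^*$ and polynomials $P_1,P_2,P_1^*,P_2^*$ of degree less than $m$ such that*
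$$\begin{aligned}f(z)&=\eta z^{-k}f^*(h/z)+R(z),\\ f^*(z)&=\eta^*z^{-k}f(h/z)+R^*(z)\end{aligned}\tag{2.7}$$
*for $\operatorname{Re}z>0$, where*
$$R(z)=z^{-\kappa}\{P_1(\log z)+z^{-1}P_2(\log z)\}$$
*and $R^*$ is formed in the same way from $\kappa^*,P_1^*,P_2^*$.*

*Proof.* Write $\bar F(s)=\overline{F(\bar s)}$. By (2.4), for large $\operatorname{Re}w$ the Mellin transforms of $f$ and $f^*$ are
$$G(w)=\rho(w)\Gamma(w)F(w-\kappa),\qquad G^*(w)=\rho^*(w)\Gamma(w)\bar F(w-\bar\kappa).$$
Since $Q\beta=h^{-1/2}$, equation (2.1) shows that $\Phi(s)=C_0h^{-s/2}G(s+\kappa)$. Thus (1.1) reads
$$G(w)=\eta h^{w-k}G^*(k-w),\qquad\eta=\omega\bar C_0C_0^{-1}h^{k-\kappa-1/2}.\tag{2.8}$$

The only possible pole of $\Phi$ in $\operatorname{Re}s\ge1/2$ is $s=1$. Hence the poles of $G$ are among $\kappa$ and $\kappa+1$, and have order at most $m$. By the Phragmén–Lindelöf principle $F$ has polynomial growth in vertical strips.

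For $z>0$, move the line of integration in $f(z)=\frac1{2\pi i}\int G(w)z^{-w}dw$ far to the left and apply (2.8). This gives the first identity, with $R$ the sum of the residues. It extends to $\operatorname{Re}z>0$ by analytic continuation. The second identity is the first one for $\bar F$, with $\eta^*=\bar\eta$. ∎

## 3. Deformation of the transformation formula

Fix $M$, $r$ and $m$, and put $\delta=\varphi(M)/M$. The condition $q<q_M$ is equivalent to $h>\pi^2\delta^2$.

Let $\Lambda$ consist of the positive integers prime to $M$, together with the powers of the primes dividing $M$. Every interval of length $X$ in $(0,\infty)$ contains $\delta X+O_M(\log(X+2))$ elements of $\Lambda$.

For $n\notin\Lambda$, let $p$ be the least prime dividing $(n,M)$, and write $n=n_1n_2$, where $n_1$ is the exact power of $p$ in $n$. Then $n_1,n_2\ge2$, and so
$$n_1+n_2\le n/2+2.\tag{3.1}$$

### 3.1. The equations

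We regard
$$\xi=(\lambda,\mu,\mu^*,h,\eta,\eta^*,P_1,P_2,P_1^*,P_2^*)$$
as a point of a complex affine space of finite dimension. The only relation imposed on its coordinates is $\sum\lambda_j=1$.

Let $\xi_0$ be a point at which the $\lambda_j$ are positive and at which $h=h_0$ is real and greater than $\pi^2\delta^2$. Choose $\ell>\pi\delta$ and $y>0$ with $\ell^2+y^2<h_0$. On the segment $z=y+it$, $|t|\le\ell$, we have $\operatorname{Re}(h_0/z)=h_0y/|z|^2>y$. Hence there are $\epsilon>0$ and an open neighborhood $U$ of $\xi_0$ such that
$$\operatorname{Re}h>\ell^2+y^2,\qquad|\arg h|<\pi/4,\qquad\operatorname{Re}(h/z)\ge y+\epsilon\tag{3.2}$$
for all $\xi\in U$ and all $z$ in the rectangle
$$B=\{z:\ y<\operatorname{Re}z<y+\epsilon,\ |\operatorname{Im}z|<\ell\}.$$
We define $U$ by restricting $(\lambda,\mu,\mu^*,h)$ to a small ball, on which the estimates of section 2 are uniform. The other coordinates are left free.

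Let $A^2(B)$ be the Hilbert space of square integrable holomorphic functions on $B$. Let $\mathcal H$ be the Hilbert space of sequences with norm
$$\|c\|^2=\sum_{n\ge1}|c(n)|^2n^{-1}e^{-2ny}.$$
If $c\in\mathcal H$, then $u_c\in\mathcal A_y$.

Denote by $Z$ the set of triples $(\xi,c,c^*)\in U\times\mathcal H\times\mathcal H$ such that both equations (2.7) hold on $B$, and such that
$$c(1)=1,\qquad c(n)=c(n_1)c(n_2)\quad\text{for }n\notin\Lambda,\tag{3.3}$$
with the same relations for $c^*$. The sequences $c$ and $c^*$ are not required to be conjugate, and they are allowed to grow exponentially. If $F\in\mathcal D$ splits at the primes dividing $M$ and its parameter lies in $U$, then Lemma 2.3 attaches to $F$ a point of $Z$.

### 3.2. The dimension of the set of solutions

We need the following extension of Ingham's inequality.

**The Beurling–Kahane theorem** [1], [12]. *Let $\Lambda$ be a set of integers such that*
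$$\lim_{X\to\infty}\ \sup_x\ \frac{\#(\Lambda\cap[x,x+X])}X<\frac\ell\pi.$$
*Then*
$$\sum_{n\in\Lambda}|b(n)|^2\ll_{\Lambda,\ell}\int_{-\ell}^{\ell}\Big|\sum_{n\in\Lambda}b(n)e^{-int}\Big|^2dt$$
*for all square summable sequences $b$.*

For $c\in\mathcal H$, write $c=c'+c''$, where $c'$ is supported on $\Lambda$ and $c''$ on its complement.

**Lemma 3.1.** *The map $c\mapsto(u_c,c'')$ from $\mathcal H$ to $A^2(B)\times\mathcal H$ is bounded, and is bounded below.*

*Proof.* We have
$$\int_y^{y+\epsilon}e^{-2n\sigma}d\sigma\asymp n^{-1}e^{-2ny}.$$
Parseval's identity on each line $\operatorname{Re}z=\sigma$ therefore gives $\|u_c\|\ll\|c\|$. Since $\delta<\ell/\pi$, the Beurling–Kahane theorem on each line gives $\|c'\|\ll\|u_{c'}\|$. Consequently
$$\|c\|\ll\|u_{c'}\|+\|c''\|\le\|u_c\|+\|u_{c''}\|+\|c''\|\ll\|u_c\|+\|c''\|.\qquad∎$$

**Lemma 3.2.** *In a neighborhood of any of its points, $Z$ is an analytic subset of a complex submanifold of $U\times\mathcal H\times\mathcal H$ of finite dimension.*

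*Proof.* Subtracting the right sides from the left sides in (2.7) and (3.3), we write $Z=\Psi^{-1}(0)$ for a map
$$\Psi:U\times\mathcal H\times\mathcal H\longrightarrow\big(A^2(B)\times\mathcal H\times\mathbb C\big)^2.$$
We examine its terms, using the orthonormal basis $n^{1/2}e^{ny}\mathbf 1_{\{n\}}$ of $\mathcal H$.

By (2.6), the operator $c\mapsto T_+u_c-u_c$ sends the $n$th basis vector to a function of norm $O(n^{-3/4})$ in $A^2(B)$. By (2.6) and (3.2), the operator $c^*\mapsto\eta z^{-k}f^*(h/z)$ sends it to a function of norm $O(n^{1/2}e^{-n\epsilon})$. So both operators are Hilbert–Schmidt. Their norms are locally bounded in $\xi$ and their matrix entries are holomorphic in $\xi$. Hence they depend holomorphically on $\xi$, as does $R$.

For $c,d\in\mathcal H$ and $n\notin\Lambda$, inequality (3.1) gives
$$n^{-1/2}e^{-ny}|c(n_1)d(n_2)|\le e^{2y}e^{-ny/2}\|c\|\,\|d\|.$$
Thus the right side of (3.3) comes from a bounded bilinear map into $\mathcal H$, which is compact in each variable when the other is fixed.

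The starred equations are treated in the same way. It follows that $\Psi$ is holomorphic, and that its derivative $D$ at any point differs by a compact operator from the map
$$(\xi,c,c^*)\longmapsto\big(u_c,c'',0;\ u_{c^*},(c^*)'',0\big).$$
By Lemma 3.1 this map has closed range and a kernel of finite dimension. This property is preserved by compact perturbations, so $D$ has it too.

We now make the Lyapunov–Schmidt reduction at a point of $Z$. Let $\Pi$ be the orthogonal projection onto the range of $D$. The derivative of $\Pi\Psi$ maps onto this range. By the holomorphic implicit function theorem, the zeros of $\Pi\Psi$ near the point form a complex submanifold $Y$ of dimension $\dim\ker D$.

Near the point, $Z$ is the subset of $Y$ on which all coordinates of $\Psi$ vanish. The common zeros of an arbitrary family of holomorphic functions on a complex manifold of finite dimension form an analytic set [3]. ∎

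### 3.3. The growth of solutions

For $(\xi,c,c^*)\in Z$, let
$$\alpha=\limsup_{n\to\infty}\frac{\log|c(n)|}n,\qquad\alpha^*=\limsup_{n\to\infty}\frac{\log|c^*(n)|}n$$
be the abscissas of convergence of $u_c$ and $u_{c^*}$. Both are at most $y$.

**The Fabry–Pólya theorem** [13], [14]. *Let $\Lambda$ be a set of positive integers of density $\delta$. If a series $\sum_{n\in\Lambda}b(n)e^{-nz}$ has a finite abscissa of convergence $\alpha$, then it has a singular point on every segment of the line $\operatorname{Re}z=\alpha$ of length greater than $2\pi\delta$.*

**Lemma 3.3.** *At every point of $Z$ we have $\alpha\le0$ and $\alpha^*\le0$.*

*Proof.* Suppose not. The equations are symmetric, so we may assume that $\alpha\ge\alpha^*$ and $\alpha>0$. Then $f,f^*\in\mathcal A_\alpha$ by Lemma 2.1. The set
$$\Delta=\{z:\operatorname{Re}(h/z)>\alpha\}$$
is an open disk with $0$ on its boundary. Its intersection with the half-plane $\operatorname{Re}z>\alpha$ is convex and contains $B$. Hence the first equation (2.7) holds on this intersection, and it continues $f$ to $\Delta\cap\{\operatorname{Re}z>0\}$.

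A point $\alpha+it$ belongs to $\Delta$ if and only if
$$t^2-\alpha^{-1}(\operatorname{Im}h)\,t<\operatorname{Re}h-\alpha^2.$$
By (3.2) these points form an open chord $I$ of length at least
$$2\sqrt{\operatorname{Re}h-y^2}>2\ell>2\pi\delta.$$
If $z\in I$, then $xz\in\Delta$ for $0<x\le1$, and $\operatorname{Re}(xz)>\alpha$ for $x>1$. So $f$ continues to the open sector spanned by $I$. By Lemma 2.2(a), $u_c$ is regular at every point of $I$.

By (3.1) and (3.3), the series $u_{c''}$ converges for $\operatorname{Re}z>\alpha/2$. Therefore $u_{c'}=u_c-u_{c''}$ has abscissa of convergence exactly $\alpha$, and has no singular point on $I$. This contradicts the Fabry–Pólya theorem. ∎

### 3.4. The reality of the conductor

**Lemma 3.4.** *At every point of $Z$ the number $h$ is real.*

*Proof.* Suppose that $\vartheta=\arg h$ is not zero. We take $\vartheta>0$; for $\vartheta<0$ one uses the conjugate sectors and lets $t\to-\infty$ at the end.

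By Lemma 3.3 we have $f,f^*\in\mathcal A_0$. The right sides of (2.7) are then holomorphic for $|\arg z-\vartheta|<\pi/2$. Hence $f$ and $f^*$ continue to the sector $0<\arg z<\pi/2+\vartheta$. By Lemma 2.2(b), $u_c$ and $u_{c^*}$ are regular along the whole positive imaginary axis.

The power series $\sum c(n)\zeta^n$ and $\sum c^*(n)\zeta^n$ thus have no singular point on the unit circle, and their coefficients decay exponentially. It follows that
$$H(w)=\sum_{n\ge1}c(n)n^{-w}\qquad\text{and}\qquad H^*(w)=\sum_{n\ge1}c^*(n)n^{-w}$$
are entire, and are bounded on every vertical line.

By (2.4) and (2.7), we have
$$\int_0^\infty f(z)z^{w-1}dz=\rho(w)\Gamma(w)H(w)$$
when $\operatorname{Re}w$ is large, and
$$\int_0^\infty\{f(z)-R(z)\}z^{w-1}dz=\eta h^{w-k}\rho^*(k-w)\Gamma(k-w)H^*(k-w)$$
when $-\operatorname{Re}w$ is large.

Split both integrals at $z=1$. The integrals $\int_1^\infty f(z)z^{w-1}dz$ and $\int_0^1\{f(z)-R(z)\}z^{w-1}dz$ are entire functions of $w$. The integrals $\int_0^1R(z)z^{w-1}dz$ and $-\int_1^\infty R(z)z^{w-1}dz$ continue to the same rational function. So the two Mellin transforms have the same meromorphic continuation, and
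$$H(w)=\eta h^{w-k}\,\frac{\rho^*(k-w)\Gamma(k-w)}{\rho(w)\Gamma(w)}\,H^*(k-w).\tag{3.4}$$

Since $c(1)=1$, we can fix $\sigma$ so large that $|H(\sigma+it)|\ge1/2$ for all real $t$. Put $w=\sigma+it$ and let $t\to+\infty$. By (2.2) and Stirling's formula, the quotient in (3.4) grows at most like a power of $t$, whereas $|h^w|=|h|^\sigma e^{-\vartheta t}$. The right side of (3.4) tends to zero, which is a contradiction. ∎

**Theorem 3.5.** *The function $h$ is locally constant on $Z$, and it takes only countably many values on $Z$.*

*Proof.* Analytic sets are locally connected. So by Lemma 3.2, each point of $Z$ has a neighborhood in $Z$ which is a connected analytic set of finite dimension. The function $e^{ih}$ is holomorphic on this set, and has modulus one by Lemma 3.4. By the maximum principle for analytic sets [3] it is constant there. Since $h$ is continuous, $h$ is constant there too.

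The level sets of $h$ are therefore disjoint open subsets of the separable metric space $Z$. Only countably many of them can be nonempty. ∎

## 4. Proof of the main theorems

The construction in the next lemma is a variant of the Poincaré series for Hecke's groups.

**Lemma 4.1.** *Let $q>q_M$. Then there is an entire function $F\in\mathcal D$ of conductor $q$ such that $a(n)=0$ whenever $(n,M)>1$.*

*Proof.* Let $J=[-\delta/2,\delta/2)$. By hypothesis $q^{-1/2}<\delta/2$. Every coset of $M^{-1}\mathbb Z$ in $\mathbb R$ meets $J$ in exactly $\varphi(M)$ consecutive points.

Let $\ell^1(J)$ be the space of functions on $J$ which are summable for the counting measure. By Vandermonde's determinant, each $g\in\ell^1(J)$ has a unique extension $Eg$ to $\mathbb R$ such that, for every $x$, the sequence $j\mapsto Eg(x+j/M)$ is a linear combination of the sequences $\zeta^j$ with $\zeta$ a primitive $M$th root of unity. The function $Eg$ has period one, and
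$$\sum_{0\le x<1}|Eg(x)|\le C_M\|g\|_1.$$
Its Fourier coefficients
$$\widehat{Eg}(n)=\sum_{0\le x<1}Eg(x)e^{-2\pi inx}$$
are bounded, and vanish when $(n,M)>1$.

Let $k$ be a large multiple of $4$. For $x\ne0$ put $x'=-1/(qx)$. Define an operator $W$ on $\ell^1(J)$ by
$$(Wg)(x')=(\sqrt q\,x)^{-k}Eg(x)\qquad\text{for }x\notin J,$$
and by $Wg=0$ at the other points of $J$. Then $Wg$ is supported in $0<|x|<q^{-1/2}$, and
$$\|W\|\le2C_M\sum_{j\ge0}\{\sqrt q\,(j+\delta/2)\}^{-k},$$
which tends to zero as $k\to\infty$.

Fix $x_0$ with $q^{-1/2}<x_0<\delta/2$. Put
$$g_0=\mathbf 1_{\{x_0\}}+(\sqrt q\,x_0)^{-k}\mathbf 1_{\{x_0'\}},\qquad g=(1-W)^{-1}g_0,\qquad\nu=Eg.$$
Since $g=g_0+Wg$, the function $\nu$ vanishes at $0$ and at $\pm q^{-1/2}$. We claim that
$$\nu(x')=(\sqrt q\,x)^{-k}\nu(x)\qquad\text{for all }x\ne0.\tag{4.1}$$
For $x\notin J$ this follows from the definition of $W$. For $x\in J$ with $|x|>q^{-1/2}$, the function $Wg$ vanishes at $x$ and at $x'$, and (4.1) follows from the definition of $g_0$. The remaining cases follow because (4.1) is unchanged when $x$ is replaced by $x'$.

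For $\operatorname{Im}\tau>0$, let
$$\theta(\tau)=\sum_{x\in\mathbb R}\nu(x)(\tau-x)^{-k}=\frac{(2\pi)^k}{(k-1)!}\sum_{n\ge1}n^{k-1}\hat\nu(n)e^{2\pi in\tau},$$
where the second equality is Lipschitz's formula. From (4.1) and the identity $-1/(q\tau)-x=-x(\tau-x')/\tau$ we obtain
$$\theta\Big(-\frac1{q\tau}\Big)=(\sqrt q\,\tau)^k\theta(\tau).\tag{4.2}$$

As $k\to\infty$, the number $\hat\nu(1)$ tends to the first Fourier coefficient of $E\mathbf 1_{\{x_0\}}$. The sequence $E\mathbf 1_{\{x_0\}}(x_0+j/M)$ is not zero. It is rational, since it has rational initial values and satisfies the recurrence given by the $M$th cyclotomic polynomial. Its components along the sequences $\zeta^j$ are therefore Galois conjugate, and none of them vanishes. Hence $\hat\nu(1)\ne0$ for large $k$.

Multiply $\theta$ by a constant so that its first coefficient is $1$. The function $\overline{\theta(-\bar\tau)}$ also satisfies (4.2). So the real parts $b(n)$ of the coefficients of $\theta$ define another solution of (4.2). Put
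$$F(s)=\sum_{n\ge1}b(n)n^{-s-(k-1)/2}.$$
Taking the Mellin transform of (4.2) along the imaginary axis, as in Hecke [6], we find that $F$ is entire of finite order and that
$$\Big(\frac{\sqrt q}{2\pi}\Big)^s\,\Gamma\Big(s+\frac{k-1}2\Big)F(s)$$
is invariant under $s\mapsto1-s$. Thus $F$ has the required properties. ∎

*Remark.* The series in Lemma 4.1 converge in a half-plane, but we do not assert that they satisfy the Ramanujan hypothesis. It is for the class $\mathcal D$ that the bound $q_M$ is shown to be exact.

*Proof of Theorem 2.* The functions of Lemma 4.1 split at every prime dividing $M$, with Euler factor $1$. Hence $\mathcal Q_M$ contains $(q_M,\infty)$.

For the other assertion, fix $r$ and $m$. By Lindelöf's theorem, the set of parameters $\xi$ with $\lambda_j>0$ and $h>\pi^2\delta^2$ is covered by countably many of the neighborhoods $U$ of section 3.1.

Let $F\in\mathcal D$ have these values of $r$ and $m$, split at the primes dividing $M$, and have conductor $q<q_M$. By Lemma 2.3, $F$ determines a parameter $\xi$ in one of these neighborhoods, with $h=4\pi^2/q$. Its sequences $c$ and $c^*$ have polynomial growth and satisfy (3.3). So $(\xi,c,c^*)$ lies in the corresponding set $Z$. By Theorem 3.5, only countably many values of $q$ arise from each $U$. Taking the union over $U$, $r$ and $m$ proves the theorem. ∎

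*Proof of Theorem 1.* Since $\prod_p(1-1/p)=0$, the numbers $q_M$ are unbounded. A function with multiplicative coefficients splits at every prime, so its conductor lies in $\mathcal Q_M\cap(0,q_M)$ for some $M$. The first assertion now follows from Theorem 2.

Suppose that the second assertion fails for some $C$. Choose $M$ with $q_M>C$, and choose functions $F_i$ satisfying (1.2) whose conductors $q_i\in[1/C,C]$ are distinct. Let $(\xi_i,c_i,c_i^*)$ be the triples given by Lemma 2.3.

After passing to a subsequence, we may assume that $r$ and $m$ are fixed, and that $\lambda$, $\mu$, $\omega$, $q_i$ and each $a_i(n)$ converge. Then $\eta_i$ and $\eta_i^*$ converge by (2.8). The limits of the $\lambda_j$ are positive, and the limit of $h_i$ exceeds $\pi^2\delta^2$. Form $U$, $B$, $\mathcal H$ and $Z$ around these limiting values. By dominated convergence, $c_i$ and $c_i^*$ converge in $\mathcal H$.

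By (2.7) and the proof of Lemma 3.2, the functions $z^{\kappa_i}R_i(z)$ converge in $A^2(B)$. They lie in the fixed space with basis $\log^jz$, $z^{-1}\log^jz$, $0\le j<m$. Hence the polynomials $P_1$ and $P_2$ converge, and so do $P_1^*$ and $P_2^*$ by the same argument.

The triples $(\xi_i,c_i,c_i^*)$ therefore converge in $U\times\mathcal H\times\mathcal H$. They belong to the closed set $Z$ for large $i$, and so does their limit. By Theorem 3.5, $h_i=4\pi^2/q_i$ is eventually constant. This contradicts the choice of the $q_i$. ∎
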